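# How Many Teams? Optimal Exploration, Confirmation, and Replication by Multi-Team Cross-Screening

Claude

*Autonomous unpublished manuscript*

**Abstract.** In two team cross-screening, blinded teams explore parts of a data set freely and test their findings on the parts they have not seen. Roy et al. (2025) left open how more teams should be organized and how their proposals should be unified. We answer both questions in the sense of Bahadur efficiency. We first prove a finite-sample inequality for every unification rule that controls the family-wise error rate. It shows that confirmation must rest on the data withheld from a single proposing team. We then find the optimal error exponent, over all designs with $T$ teams and all rules, for the claim that an effect is present in $r$ of $K$ subgroups. Additional teams do not improve the exponent for the global null, but they can multiply the exponent for replication by $T$. When exploration needs most of the data, $r$ teams are necessary and sufficient to match an oracle that could list every hypothesis in advance. With gradual unblinding, $\binom{K}{\lfloor K/2\rfloor}$ teams match the oracle for all $r$ and all effect sizes, and no fewer do. Finally, when each subgroup receives its own analysis, we characterize the weighted products of e-values that remain valid.

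*Keywords: Bahadur Efficiency, Index Coding, Multiple Testing, Replicability, Sample Splitting.*

## 1 Introduction

### 1.1 Observational Studies with More Than Two Subgroups

Roy et al. (2025) studied the later life effects of unwanted pregnancy with two teams. One explored the Catholic women and planned the analysis of the non-Catholic women, and the other did the reverse. The teams could pursue hypotheses that nobody had anticipated, while the family-wise error rate (FWER) was controlled for both global null and replicability claims.

Studies often have more than two natural subgroups. For instance, Bekerman et al. (2026) divide a survey into three periods and seek effects present in at least two. Roy et al. describe two ways to use more teams, in which each team explores either one subgroup or all but one. They leave open how best to organize the teams, and how to unify several proposals for the same data.

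### 1.2 Exploration, Confirmation and Replication with Many Teams

Free exploration makes these questions difficult, because nobody knows how many hypotheses a team considered. One might still hope that agreement among many teams would justify reusing the data they explored. Theorem 1 sharply limits this hope. Even unanimous agreement adds little to the evidence in the data withheld from the best placed proposing team.

Additional teams help for another reason. To claim an effect in $r$ of $K$ subgroups, we must rule out every set of $K-r+1$ subgroups as being entirely unaffected. Different teams can rule out different sets.

Let $B$ be the information that remains after a team has seen just enough data to discover the hypothesis. We show that $T\le r$ teams can turn at most
$$\frac{K-r+T}{K}\,B$$
into evidence for the claim, and we give conditions for equality. We also determine the exact optimum for all parameter values, as the value of a finite-dimensional allocation problem.

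§ 2 describes the class of procedures, and § 3 reviews related work. § 4 states the main results, and § 5 applies them to existing designs. § 6 treats the pooling of separately designed analyses, and § 7 discusses limitations. All proofs are in the Supplementary Material at the end.

## 2 Exploration, Confirmation and Replication with $T$ Teams: Multi-Team Cross-Screening

The study consists of independent units, such as matched pairs, divided into $K$ subgroups. An outcome has a name and a column of data, with one entry per unit. The *catalogue* is the finite set of outcomes that the investigators might consider, including derived variables. It is never written down, and its size is unknown.

**Step 1 - Design:** Each of $T$ teams is assigned one set of units, or a strictly increasing sequence of sets. We call each set a *look*, and list all the looks as $V_1,\dots,V_S$. The assignment may be random, provided it is independent of the outcomes.

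**Step 2 - Exploratory Data Analysis:** After look $v$, the team files a report. This is any function of the catalogue's names, its data on $V_v$, and auxiliary randomness independent of the data. The report *nominates* some outcomes. It may also contain weights, test statistics, a testing order or anything else. Teams do not communicate.

**Step 3 - Confirmatory Data Analysis:** A *unification rule* receives the design, the reports and the complete columns of all nominated outcomes. It may process them in any way.

**Step 4 - Reporting Findings:** The rule makes claims of the form "this nominated outcome is affected in at least $r$ subgroups." The case $r=1$ rejects the global null, and $r=K$ is replication in every subgroup. A rule is *valid at level $\alpha$* if the probability of any false claim is at most $\alpha$, for every catalogue, every distribution in the model and every way of reporting.

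One simple rule will turn out to be optimal. Each team has a budget of $1/T$ to spread over its looks and nominations, and a report that would exceed the budget is ignored. Let $w_{vj}$ be the weight that look $v$ gives outcome $j$.

The report specifies a test of $j$ in each subgroup $i$, using only units outside $V_v$. This gives a p-value $p_{vji}$. We require that, given the look, the p-values from subgroups where $j$ is unaffected are valid and independent. For a set $I$ of subgroups, let
$$F_{vj}(I)=\Pr\Big(\chi^2_{2k}\ge -2\sum_i\log p_{vji}\Big),$$
where the sum runs over the $k$ subgroups of $I$ that have units outside $V_v$. Put $F_{vj}(I)=1$ if $k=0$.

The *held-out Fisher rule* clears $I$ for $j$ if $F_{vj}(I)\le\alpha w_{vj}$ for some look with $w_{vj}>0$. It claims $r$ subgroups when every $I$ with $|I|\ge K-r+1$ is cleared.

**Proposition 1.** *The held-out Fisher rule is valid at level $\alpha$, simultaneously over all outcomes and all $r$, under any dependence between outcomes.*

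With two teams that each see one of two subgroups, this is two team cross-screening with weighted Bonferroni plans.

## 3 Literature Review

**Particular designs:** Sample splitting goes back at least to Cox (1975), and Heller, Rosenbaum and Small (2009) developed it for observational studies. Automated cross-screening is due to Zhao, Small and Rosenbaum (2018) and Bogomolov and Heller (2018). The closest work to ours is Roy et al. (2025). Bekerman et al. (2024) and Yin and Small (2026) improve the selection rule and the split fraction within a single split. We know of no earlier bound on power that covers all multi-team designs and all valid rules.

**Reuse of the exploration data:** Meinshausen, Meier and Bühlmann (2009) aggregate p-values across splits. Further gains are possible when the selection rule is known (Fithian, Sun and Taylor, 2014) or can be rerun on subsamples (Guo and Shah, 2023). Neither is available after free exploration.

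**Tools that we borrow:** The claims in Step 4 are the partial conjunction claims of Benjamini and Heller (2008). The held-out Fisher rule combines weighted Bonferroni with Fisher's method, whose Bahadur optimality for prespecified tests is due to Littell and Folks (1971). Proposition 1 is therefore routine, and our contribution is the optimality theory.

The proof of Theorem 1 adapts random coding with threshold decoding (Shannon, 1957). Its thresholds grow with the index, as in Li and El Gamal (2018). Theorem 3 uses the vertex rounding argument of Lenstra, Shmoys and Tardos (1990). Theorem 5 extends the link between guessing games and index coding (Riis, 2007; Alon et al., 2008) from correct guesses to arbitrary tests, using a random code in the style of Marton (1979).

## 4 Optimal Analysis with $T$ Teams

### 4.1 Unifying the Teams' Proposals

Suppose that the catalogue contains a *target* outcome with independent entries $Y_u$, having law $Q_i$ in subgroup $i$. Let $P_i$ be a law under which the outcome would be unaffected there, with $P_i$ and $Q_i$ mutually absolutely continuous. An example is $P_i=N(0,1)$ and $Q_i=N(\mu_i,1)$, $\mu_i>0$, for treated-minus-control differences.

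The target's column is independent of the other outcomes, whose joint law is arbitrary. Its name is uniform on $[0,1]$ and independent of everything else, so the rule cannot recognize it in advance. The model allows outcomes to be deleted. It also allows independent outcomes to be added, with independent entries of law $P_i$ or $Q_i$ in each subgroup $i$.

Call a way of reporting *consistent* if deleting from the catalogue an outcome that a report does not nominate leaves that report unchanged. Nominating all outcomes that pass a fixed threshold is consistent. So is nominating the best few by any score computed outcome by outcome. We evaluate power for consistent teams, while validity is required for all teams.

Fix $r$, put $q=K-r+1$, and let $C$ be the event that the rule claims at least $r$ subgroups for the target. For a set $I$ of subgroups, define
$$H_v(I)=\prod_{i\in I}\ \prod_{\substack{u\in\text{subgroup }i\\ u\notin V_v}}\frac{dQ_i}{dP_i}(Y_u),\qquad H(I)=\max_{v\text{ nominating the target}}H_v(I).$$
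Thus $H(I)$ is the largest held-out likelihood ratio of a single nominating look.

**Theorem 1.** *For every design with $S$ looks, all consistent teams, every rule valid at level $\alpha$ and every $I$ with $|I|=q$,*
$$\mathbb E\left[\frac{\mathbf 1_C}{H(I)}\right]\le 6S\alpha .$$
*In particular, $\Pr\{C,\ H(I)\le x\}\le 6S\alpha x$ for all $x>0$.*

A valid rule therefore rarely makes the claim when $H(I)$ is much below $1/(S\alpha)$. This holds at every sample size, however many teams agree, and even if their held-out samples together cover all the data.

### 4.2 The Best Design

To compare designs, we must account for the data that discovery requires. Let each subgroup have $n$ units, and write
$$d_i=\mathrm{KL}(Q_i\,\|\,P_i)>0,\qquad d(I)=\sum_{i\in I}d_i,\qquad D=\sum_{i=1}^K d_i .$$
Assume that $\mathbb E_{Q_i}(dQ_i/dP_i)^s<\infty$ for some $s>0$. In the normal example, $d_i=\mu_i^2/2$.

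The catalogue has $m_n=\lceil e^{n\rho}\rceil$ independent outcomes with independent uniform names, where $0<\rho<D$. All but the target have independent entries with laws $P_i$. Reports are consistent, and each nominates at most $\ell_n=e^{o(n)}$ outcomes. This limit expresses the fact that the teams cannot write out everything they might have noticed.

The level is $\alpha_n=e^{-n\gamma}$ with $\gamma>0$, so multiplicity and significance are measured on the same scale. The *exponent* of a procedure is the supremum of the $\gamma$ for which $\Pr(C)\to1$.

A test is *efficient* if its p-value on $k$ units of subgroup $i$ satisfies $-k^{-1}\log p\to d_i$ in $Q_i$-probability. The reciprocal likelihood ratio, capped at 1, is an efficient p-value. So is the one-sided z-test p-value in the normal example.

Put $B=D-\rho$, write $g_t(I)=\sum_{i\in I}g_{ti}$, and define
$$\mathcal E_T(r)=\max\Big\{\min_{|I|=q}\ \max_{t\le T}\ g_t(I)\ :\ 0\le g_{ti}\le d_i,\ \ \sum_{i}g_{ti}\le B\ \text{ for each }t\Big\},\tag{1}$$
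$$\mathcal E_\infty(r)=\min\Big\{B,\ \min_{|I|=q}d(I)\Big\}.\tag{2}$$
Here $g_{ti}/d_i$ is the fraction of subgroup $i$ withheld from team $t$.

**Theorem 2.**

*(a) If $\gamma<\mathcal E_T(r)$, there is a design with $T$ teams for which the held-out Fisher rule with efficient tests has $\Pr(C)\to1$. Each team takes one look and nominates one outcome.*

*(b) If $\gamma>\mathcal E_T(r)$, then $\Pr(C)\to0$ for every sequence of designs with $T$ teams, reports as above, and valid rules.*

*(c) If $\gamma>\mathcal E_\infty(r)$, then $\Pr(C)\to0$ for every procedure with FWER at most $\alpha_n$, even an oracle that is given the entire catalogue and all its data.*

The proof also gives the best exponent for a specified design with a fixed number of looks. Suppose that look $v$ withholds a limiting fraction $g_{vi}/d_i$ of subgroup $i$, and that no look has $\sum_i g_{vi}=B$ exactly. That exponent is
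$$\min_{|I|=q}\ \max_{v:\ \sum_i g_{vi}<B}\ g_v(I),\tag{3}$$
where an empty maximum is zero.

### 4.3 The Number of Teams

Write $d_{\min}=\min_i d_i$.

**Theorem 3.**

*(a) For every $T$,*
$$\mathcal E_T(r)\le \frac{K-r+\min(T,r)}{K}\,B .$$
*For $T\le r$, let $c=\gcd(K,r-T)$. Equality holds if $c\ge T$ and $B\le\lfloor c/T\rfloor (K/c)\,d_{\min}$. The condition $c\ge T$ holds when $T=1$, when $T=r$, and when $T$ divides both $K$ and $r$.*

*(b) For every $T$,*
$$\mathcal E_T(1)=B,\qquad \mathcal E_T(K)=\min\Big\{d_{\min},\ \frac{B}{\lceil K/T\rceil}\Big\}.$$

*(c) Suppose that all $d_i=d$, and let $b=B/d$. The least $T$ with $\mathcal E_T(r)=\mathcal E_\infty(r)$ is as follows.*

- *If $b\le q$, it is the Turán number: the least number of $\lceil b\rceil$-subsets of $\{1,\dots,K\}$ such that every $q$-subset contains one of them.*
- *If $b\ge q$, it is the covering number: the least number of $\lfloor b\rfloor$-subsets such that every $q$-subset is contained in one of them.*

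When $B\le\lfloor K/r\rfloor d_{\min}$, part (a) shows that **exactly $r$ teams are needed to match the oracle for replication in $r$ subgroups**. An optimal design divides the subgroups into $r$ blocks and withholds data from team $t$ only in block $t$. If at most $r-1$ subgroups are affected, some block is entirely unaffected. The team for that block then spends all its held-out data on the right null hypothesis.

Table 1 illustrates the gain. Part (c) also explains why we leave (1) as an optimization problem. A general closed form would determine all Turán numbers, which are unknown.

| Claim | $T=1$ | $T=2$ | $T=r$ | Oracle |
|---|---|---|---|---|
| $r=1$ | 1 | 1 | 1 | 1 |
| $r=2$ | 5/6 | 1 | 1 | 1 |
| $r=4$ | 1/2 | 2/3 | 1 | 1 |
| $r=6$ | 1/6 | 1/3 | 1 | 1 |

*Table 1: Optimal exponents, in units of $d$, when $K=6$, effects are equal and discovery requires five sixths of the data.*

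### 4.4 Unknown Effect Sizes and Unknown Multiplicity

The best design in (1) depends on $\rho$ and the $d_i$. Gradual unblinding removes this dependence.

Give each team an ordering of the subgroups. The team unblinds one unit at a time, finishing each subgroup before it starts the next. After each unit, it nominates the outcome with the smallest Fisher p-value on the data seen so far, with weight $1/(TKn)$.

**Theorem 4.** *Suppose that every set of $r-1$ subgroups is an initial segment of some team's ordering. Then the held-out Fisher rule with efficient tests attains $\mathcal E_\infty(r)$ for all $\rho$ and $d_1,\dots,d_K$.*

*This can be arranged with $\binom K{r-1}$ teams for one value of $r$, and with $\binom K{\lfloor K/2\rfloor}$ teams for all $r$ at once. No procedure with fewer teams has the corresponding guarantee.*

In the normal example, the procedure uses no knowledge of the $\mu_i$ or of $\rho$. With enough teams, the freedom to explore therefore costs nothing in the exponent. Two subgroups need two teams, three need three, and four need six.

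## 5 Comparison to Existing Designs

Table 2 applies (3) and Theorem 3 when all $d_i=d$. Here $b=B/d$ is the amount of data, counted in subgroups, that a team can spare and still discover the target.

| Design | Best exponent, in units of $d$ |
|---|---|
| Single split, optimally chosen | $qb/K$ |
| $K$ teams, each exploring one subgroup | $\min(q,K-1)$ if $b>K-1$; $0$ if $b<K-1$ |
| $K$ teams, each exploring all but one subgroup | $1$ if $b>1$; $0$ if $b<1$ |
| Design of Theorem 4, and the oracle | $\min(q,b)$ |

*Table 2: Exponents for the claim that at least $r=K-q+1$ subgroups are affected.*

The middle rows are the two options of Roy et al. If one subgroup suffices for discovery, the first option is optimal for every $r\ge2$, and no unification rule has a larger exponent than the held-out Fisher rule. The second option is optimal for replication in all $K$ subgroups when $b>1$. For weaker claims it still yields only one subgroup's worth of evidence, whatever the rule.

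For $K=2$, both options are the original two team design. That design is therefore optimal for replication whenever one subgroup suffices for discovery. It is not optimal for the global null, and it fails when discovery needs more than one subgroup. Theorem 4 repairs both defects with the same two teams, by letting each unblind gradually and continue into the other subgroup.

## 6 Multi-Team Cross-Screening for Pooled Evidence

Under effect modification, teams may propose different analyses for different subgroups. We may then wish to pool these analyses against the null hypothesis of no effect anywhere.

Let $X_1,\dots,X_K$ be the subgroups' data, independent under this null. Team $i$ explores a set $N(i)$ of other subgroups and designs an e-value for subgroup $i$:
$$e_i=e_i(X_i,X_{N(i)})\ge0,\qquad \mathbb E[e_i\mid X_{N(i)}]\le1 .$$
Call any such choice of independent variables and functions a *system* for the design $N$.

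Products of e-values are valid if the teams can be ordered so that each sees only earlier subgroups, and averages are always valid (Vovk and Wang, 2021). Cross-screening designs contain cycles, so they have no such ordering. Their exact limits come from a communication problem.

In *index coding* (Bar-Yossef et al., 2011), a sender holds $K$ messages, and message $i$ has $M_i$ possible values. Receiver $i$ knows the messages in $N(i)$. A code broadcasts one of $M_0$ symbols, from which each receiver $i$ must always recover message $i$. For $R\in[0,\infty)^K$, the broadcast rate is
$$\beta(R)=\inf\Big\{\frac{\log M_0}{s}:\ s>0\text{ and a code exists with }\log M_i\ge sR_i\text{ for all }i\Big\}.$$

**Theorem 5.**

*(a) For every system and every $R\in[0,\infty)^K$,*
$$\Pr\{e_i\ge \exp(R_i)\text{ for all }i\}\le \exp\{-\beta(R)\}.$$
*The exponent is sharp. For every $\beta'>\beta(R)$, there are arbitrarily large $s$ and systems with $\Pr\{e_i\ge \exp(sR_i)\text{ for all }i\}\ge \exp(-s\beta')$.*

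*(b) Let $w\in[0,\infty)^K$. Then $\mathbb E\prod_i e_i^{w_i}\le1$ for every system if and only if $\sum_i w_iR_i\le\beta(R)$ for every $R$.*

Part (a) applies to conditionally valid p-values through $e_i=\mathbf 1\{p_i\le\alpha_i\}/\alpha_i$.

If each team sees all the other subgroups, broadcasting a modular sum gives $\beta(1,\dots,1)\le1$. Together with Hölder's inequality, this shows that the valid weights are exactly those with $\sum_i w_i\le1$.

Cyclic designs can also allow more pooling than sequential arguments justify. Place five subgroups on a ring, with each team exploring the two neighbors of the subgroup it tests. At most two of these teams can be ordered sequentially. However, $\beta(1,1,1,1,1)=5/2$ (Blasiak, Kleinberg and Lubetzky, 2010).

The function $\beta$ is homogeneous, and it is subadditive because codes can be run side by side. Summing over the five rotations of $R$ gives $\beta(R)\ge\frac12\sum_iR_i$. Hence
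$$\mathbb E\sqrt{e_1e_2e_3e_4e_5}\le1,\qquad \Pr\{p_1,\dots,p_5\le\alpha\}\le\alpha^{5/2},$$
however the teams explore.

## 7 Discussion

The number of teams should follow the claim to be made. One well placed team is enough for the global null. For replication, the teams should be blinded to different subgroups, so that each can rule out a different way for the claim to be false.

The results have several limits.

- Theorem 1 holds in finite samples, but the optimality in Theorems 2–4 concerns exponents. We do not identify the most powerful rule at $\alpha=0.05$, where the cost of dividing $\alpha$ among teams and looks can matter.
- Teams see raw units, chosen independently of the outcomes. Designs that show them masked or transformed outcomes are not covered.
- The power bounds assume consistent reporting and a target independent of the other outcomes. Theorems 2–4 also assume a shared catalogue, so they do not measure the benefit of teams having different ideas.
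- Proposition 1 applies to the p-value bounds of a sensitivity analysis. We do not claim optimality there, since a common bound on hidden bias constrains the joint law of the outcomes.

## Supplementary Material

Throughout, $\omega$ denotes all auxiliary randomness used by the design, the teams and the rule. It is independent of the catalogue.

### A Proofs of Proposition 1 and Theorem 1

**Proof of Proposition 1.** Let $I_j$ be the set of subgroups in which outcome $j$ is unaffected. A claim of $r$ subgroups for $j$ is false only if $|I_j|\ge K-r+1$. Making that claim then requires $I_j$ to be cleared.

Given look $v$, the weight $w_{vj}$ is fixed and $F_{vj}(I_j)$ is a valid p-value. The FWER is therefore at most $\sum_{v,j}\alpha\,\mathbb E w_{vj}\le\alpha$. ∎

**Proof of Theorem 1.** We construct a study in which the claim is false, but the rule often receives exactly the same input as in the original study.

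*Notation.* Call the outcomes other than the target the *background*. Let $P^I$ be the law of the study after replacing $Q_i$ by $P_i$ for the target, for each $i\in I$. Under $P^I$ the target is affected in at most $r-1$ subgroups, so
$$P^I(C)\le\alpha.\tag{4}$$

For a column $y$, let $L(y)$ be the product of the ratios $(dQ_i/dP_i)(y_u)$ over all units in the subgroups of $I$. Let $L_v(y)$ be the same product restricted to $V_v$. For the target's column, $L=L_vH_v(I)$ and $\mathbb E_{P^I}[L_v\mid\omega]=1$.

Let $L_*$ be the minimum of $L_v$ over the looks that nominate the target. It is defined on $C$, where $1/H(I)=L_*/L$. Since $L$ is the density of the original law with respect to $P^I$,
$$\mathbb E[\mathbf 1_C/H(I)]=\mathbb E_{P^I}[\mathbf 1_C\,L_*].\tag{5}$$

*The second study.* Its catalogue consists of the background and $M$ further outcomes, numbered $1,\dots,M$. These are independent copies, names included, of the target under $P^I$. Let $Y^{(k)}$ be the column of copy $k$. Say that look $v$ *flags* $k$ if
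$$L_v(Y^{(k)})\ge 2Sk .$$

The teams report as follows.

- If look $v$ flags exactly one copy $k$, it files the report that the original team would file for the background together with $k$.
- Otherwise, it files the original team's report for the background alone.

Once the names of the copies are fixed, these reports use only the data on $V_v$. Validity therefore bounds the probability of a false claim in this study by $\alpha$.

*When the two studies look the same.* Imagine running the original teams and the rule on the background together with copy $k$. Let $G_k$ be the event that this run claims at least $r$ subgroups for $k$, and that every look nominating $k$ also flags it. Then
$$\Pr(G_k)=P^I\{C,\ L_*\ge2Sk\}.$$

Let $U_k$ be the event that no look flags any copy other than $k$. Given $\omega$, the event $U_k$ depends only on the other copies, so it is independent of $G_k$. Moreover,
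$$\Pr(U_k^c\mid\omega)\le\sum_{v=1}^S\sum_{l\ge1}P^I(L_v\ge2Sl\mid\omega)\le\sum_{v=1}^S\frac{\mathbb E_{P^I}[L_v\mid\omega]}{2S}=\frac12 .$$
Thus $\Pr(G_k\cap U_k)\ge\Pr(G_k)/2$.

On $G_k\cap U_k$, every report in the second study equals the corresponding report in the imagined run. For a look that flags $k$, this holds by construction. A look that does not flag $k$ does not nominate it in the imagined run. By consistency, its report in that run equals its report for the background alone, which is what it files.

On $G_k\cap U_k$, the rule therefore receives the same input as in the imagined run, and it makes a false claim about $k$.

*Summing over copies.* On $G_k$, some look flags $k$. Hence the events $G_k\cap U_k$ are disjoint, and
$$\alpha\ge\frac12\sum_{k=1}^M P^I\{C,\ L_*\ge2Sk\}.$$
Letting $M\to\infty$ gives $\mathbb E_{P^I}[\mathbf 1_C\lfloor L_*/(2S)\rfloor]\le2\alpha$. With (4), this yields
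$$\mathbb E_{P^I}[\mathbf 1_CL_*]\le2S(2\alpha+\alpha)=6S\alpha .$$
Equation (5) completes the proof. ∎

### B Proof of Theorem 2

For a set $A$ of units, let $\Lambda(A)$ be the target's likelihood ratio on $A$, and let $\delta(A)=n^{-1}\mathbb E\log\Lambda(A)$. For a look $v$, let $g_{vi}$ be $d_i$ times the fraction of subgroup $i$ outside $V_v$. Then $\delta(V_v)=D-\sum_i g_{vi}$.

We use the elementary bound
$$Q(G)\le Q(dQ/dP>\lambda)+\lambda P(G).\tag{6}$$

**Lemma 1.** *For each $\eta>0$ there is $\kappa>0$ such that, for all $n$ and all $A$,*
$$\Pr\{\Lambda(A)>e^{n(\delta(A)+\eta)}\}\le e^{-\kappa n}.$$

*Proof.* Let $\psi_i(s)=\log\mathbb E_{Q_i}\exp\{s(\log(dQ_i/dP_i)-d_i)\}$. The moment assumption gives $0\le\psi_i(s)=o(s)$ as $s\downarrow0$. Choose $s>0$ with $K\max_i\psi_i(s)\le s\eta/2$. Since $|A|\le Kn$, Chernoff's bound gives the result with $\kappa=s\eta/2$. ∎

**Lemma 2.**

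*(i) Fix $\eta>0$. Given $\omega$, a look with $\delta(V_v)\le\rho-\eta$ nominates the target with exponentially small probability, uniformly over looks and reports.*

*(ii) Suppose that the $g_{vi}$ converge and $\lim\delta(V_v)>\rho$. Let the look nominate the outcome with the smallest Fisher p-value on $V_v$, using efficient tests and breaking ties by name. This report is consistent, and it nominates the target with probability tending to 1. For every $I$, the target's held-out p-value satisfies $-n^{-1}\log F_v(I)\ge g_v(I)-o_P(1)$.*

*Proof.* (i) If the target were unaffected everywhere, the outcomes would be exchangeable. It would then be nominated with probability at most $\ell_n/m_n$. Apply (6) to the data on $V_v$ with $\lambda=e^{n(\rho-\eta/2)}$. By Lemma 1, the probability is at most $e^{-\kappa n}+\ell_ne^{-n\eta/2}$.

(ii) Deleting an outcome that is not the minimizer leaves the minimizer unchanged, so the report is consistent.

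We have $\Pr(\chi^2_{2k}\ge2x)=e^{-x}\sum_{l<k}x^l/l!$. Thus Fisher's method adds the exponents of the p-values it combines, which proves the last assertion.

For the same reason, there is $\varepsilon>0$ such that the target's p-value on $V_v$ is below $e^{-n(\rho+\varepsilon)}$ with probability tending to 1. The chance that any other outcome falls below this value is at most $m_ne^{-n(\rho+\varepsilon)}\to0$. ∎

**Proof of (a).** Take a maximizer $g$ in (1), and choose $\eta\in(0,1)$ with $(1-\eta)\mathcal E_T(r)>\gamma$. Withhold $\lfloor(1-\eta)ng_{ti}/d_i\rfloor$ units of subgroup $i$ from team $t$. Each team then has
$$\lim\delta(V_t)\ge D-(1-\eta)B>\rho .$$
Let each team report as in Lemma 2(ii), with weight $1/T$. With probability tending to 1, all of them nominate the target.

Every $I$ with $|I|\ge q$ has a team whose held-out exponent is at least $(1-\eta)\mathcal E_T(r)>\gamma$. All these sets are therefore cleared with probability tending to 1. ∎

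**Proof of (b).** Write $\Phi(B)$ for (1) as a function of $B$. Scaling down a feasible array shows that $\Phi(B+\eta)\le(1+\eta/B)\Phi(B)$. We can therefore choose $\eta>0$ with $\Phi(B+\eta)+\eta<\gamma$.

There are $S\le T(Kn+1)$ looks. Call a look *short* if $\sum_ig_{vi}>B+\eta$. By Lemmas 1 and 2(i) and a union bound, both of the following hold with probability tending to 1:

- No short look nominates the target.
- $H_v(I)\le e^{n(g_v(I)+\eta)}$ for all $v$ and $I$.

For each team $t$, let $g_t$ be the vector of its first look that is not short, or zero if there is none. These vectors are feasible in (1) with $B+\eta$ in place of $B$. Hence some $I$ of size $q$, possibly depending on $\omega$, has $g_t(I)\le\Phi(B+\eta)$ for all $t$.

A team's later looks withhold less, so the same bound holds for every look that is not short. When the two events above and $C$ occur, this set $I$ therefore has
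$$H(I)\le x_n:=e^{n(\Phi(B+\eta)+\eta)}.$$
Applying Theorem 1 to each of the at most $2^K$ possible sets gives
$$\Pr(C)\le o(1)+2^K\cdot6T(Kn+1)\,\alpha_nx_n\to0. \qquad ∎$$

**Proof of (3).** Looks with limiting $\sum_i g_{vi}>B$ are short for small $\eta$, and the other looks satisfy Lemma 2(ii). Let $I$ attain the minimum in (3). The argument for (b), applied to this $I$, gives the upper bound. The argument for (a), with each team's budget divided equally among its looks, gives the lower bound. ∎

**Proof of (c).** Suppose first that $\gamma>d(I)$ for some $I$ of size $q$. Since $P^I(C)\le\alpha_n$, inequality (6) and Lemma 1 give
$$\Pr(C)\le o(1)+\alpha_ne^{n(d(I)+\eta)},$$
which tends to 0 for small $\eta$.

Suppose instead that $\gamma>B$. Let $C'$ be the event that a claim is made about the target and about no other outcome. Every claim about another outcome is false, so $\Pr(C)\le\Pr(C')+\alpha_n$.

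If all outcomes were unaffected, the $m_n$ events of the form $C'$ would be disjoint and equally likely. Each would then have probability at most $\alpha_n/m_n$. By (6) and Lemma 1,
$$\Pr(C')\le o(1)+e^{n(D+\eta)}\alpha_n/m_n,$$
which tends to 0 for small $\eta$. ∎

### C Proof of Theorem 3

**(a)** For $T\ge r$, the bound is $B$ and follows directly from (1). Let $T\le r$, put $z=K-r+T$, and fix a feasible $g$. Maximize $\sum_ix_i$ over the polytope
$$x\in[0,1]^K,\qquad \sum_ig_{ti}x_i\le zB/K\quad(t=1,\dots,T).$$
The constant vector $z/K$ is feasible, so an optimal vertex $x$ has $\sum_ix_i\ge z$.

A vertex satisfies $K$ linearly independent constraints with equality. At most $T$ of these are team constraints, so at most $T$ coordinates lie strictly between 0 and 1. Those coordinates sum to less than $T$. Hence more than $z-T=K-r$ coordinates equal 1.

Any $q$ of them form a set $I$ with $g_t(I)\le zB/K$ for every $t$. This proves the bound.

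For equality, note that $c$ divides both $K$ and $z$. Write $c=c_1+\dots+c_T$ with integers $c_t\ge\lfloor c/T\rfloor\ge1$. Partition the subgroups into blocks $A_t$ of sizes $c_tK/c$. Set $g_{ti}=B/|A_t|$ on $A_t$ and $g_{ti}=0$ elsewhere. The assumption on $B$ makes this feasible.

The integers $a_t=c_tz/c$ sum to $z$. If $|I\cap A_t|\le a_t-1$ for all $t$, then $|I|\le z-T=q-1$. So every $q$-set has $|I\cap A_t|\ge a_t$ for some $t$, and then
$$g_t(I)\ge a_tB/|A_t|=zB/K .$$

**(b)** For $r=1$, the only set $I$ consists of all the subgroups. Since $B<D$, the value $B$ is attained.

For $r=K$, the sets $I$ are singletons. If a feasible $g$ has value $a$, then $a\le d_{\min}$, and every subgroup $i$ has a team with $g_{ti}\ge a$. Some team serves at least $\lceil K/T\rceil$ subgroups, so $a\lceil K/T\rceil\le B$.

Conversely, divide the subgroups among the teams in blocks of size at most $\lceil K/T\rceil$. On block $t$, set $g_{ti}$ equal to the asserted value.

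**(c)** Suppose that $b\le q$, so that $\mathcal E_\infty(r)=B$. The equality $g_t(I)=B$ forces the support of $g_t$ to lie in $I$ and to have at least $\lceil b\rceil$ elements. Choosing $\lceil b\rceil$ elements from each such support gives a Turán system with at most $T$ sets. Conversely, given a Turán system, put $g_{ti}=B/\lceil b\rceil$ on its $t$-th set.

Suppose that $b\ge q$, so that $\mathcal E_\infty(r)=qd$. The equality $g_t(I)=qd$ forces $I\subseteq\{i:g_{ti}=d\}$, a set with at most $\lfloor b\rfloor$ elements. Enlarging these sets to size $\lfloor b\rfloor$ gives a covering with at most $T$ sets. Conversely, given a covering, put $g_{ti}=d$ on its $t$-th set. ∎

### D Proof of Theorem 4

Let $\gamma<\mathcal E_\infty(r)$, and choose $\eta>0$ with $B-\eta>\gamma$. Fix $I$ with $|I|=q$, and consider a team whose ordering begins with the complement $I^c$.

- If $d(I^c)>\rho$, take the look consisting of exactly the subgroups in $I^c$. It has $g_v(I)=d(I)>\gamma$.
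- If $d(I^c)\le\rho$, take the first look with $\delta(V_v)\ge\rho+\eta$. All its withheld units lie in $I$, so $g_v(I)\to B-\eta>\gamma$.

In either case, Lemma 2(ii) applies. The weight $1/(TKn)$ does not affect exponents, so $I$ and its supersets are cleared with probability tending to 1. By Theorem 2(c), the exponent is exactly $\mathcal E_\infty(r)$.

For one value of $r$, use one ordering for each $(r-1)$-set. For all $r$ at once, use the fact that the subsets of a $K$-set can be partitioned into $\binom K{\lfloor K/2\rfloor}$ chains under inclusion (de Bruijn, Tengbergen and Kruyswijk, 1951). The sets in each chain are initial segments of one ordering.

For necessity, the case $r=1$ is trivial. For $r\ge2$, take all $d_i=d$ and $\rho=(r-1)d$, so that $b=q$. The Turán number in Theorem 3(c) is then $\binom Kq=\binom K{r-1}$. By Theorem 2(b), fewer teams fall short of the oracle. Taking $r-1=\lfloor K/2\rfloor$ gives the bound for all $r$ at once. ∎

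### E Proof of Theorem 5

**From tests to codes.** Let $\pi=\Pr\{e_i\ge \exp(R_i)\text{ for all }i\}$, and assume that $\pi>0$. On $n$ independent copies of the data, let $e_i^{(n)}$ be the product of the $n$ values of $e_i$. These products again form a system. The event
$$\mathcal A=\{e_i^{(n)}\ge \exp(nR_i)\text{ for all }i\}$$
has probability at least $\pi^n$.

Put $M_i=\lceil \exp(nR_i)/n\rceil$ and $J=\lceil n\pi^{-n}\rceil$. For each $i$, each $a\le J$ and each $m\le M_i$, draw $\xi_{i,a,m}$ independently from the law of $n$ copies of $X_i$. This table is known to the sender and all receivers.

Given messages $m_1,\dots,m_K$, the sender broadcasts the first $a$ for which $(\xi_{i,a,m_i})_{i\le K}$ lies in $\mathcal A$. The probability that there is no such $a$ is at most $\exp(-n)$. Receiver $i$ looks for the unique $m$ with
$$e_i^{(n)}\big(\xi_{i,a,m},\,(\xi_{j,a,m_j})_{j\in N(i)}\big)\ge \exp(nR_i).$$

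The true message passes this test. The sender's choice does not involve the entries $\xi_{i,\cdot,m}$ with $m\ne m_i$. By Markov's inequality, some wrong message passes with probability at most $(M_i-1)\exp(-nR_i)\le1/n$.

For large $n$, the total error probability is at most $\exp(-n)+K/n\le1/2$. Hence some fixed table works on a set $\mathcal G$ containing at least half of all message vectors.

To remove the errors, regard the message vectors as the group $\prod_i\mathbb Z_{M_i}$. A given vector is missed by $k$ independent uniform translates of $\mathcal G$ with probability at most $2^{-k}$. So some $k=\lfloor\log_2\prod_iM_i\rfloor+1=O(n)$ translates cover the group.

The sender announces a translate containing the message vector, shifts the vector into $\mathcal G$, and encodes it. Each receiver shifts the messages it knows, decodes, and undoes the shift. This code never errs, and it has
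$$\log M_0\le n\log(1/\pi)+O(\log n),\qquad \log M_i\ge\max\{0,\ nR_i-\log n\}.$$
Taking $s=n-O(\log n)$ in the definition of $\beta$ and letting $n\to\infty$ gives $\beta(R)\le\log(1/\pi)$. This is the inequality in (a).

**From codes to tests.** Given a code, let the $X_i$ be independent uniform messages. Some symbol $a$ is broadcast with probability at least $1/M_0$. Let $e_i=M_i$ if $X_i$ equals receiver $i$'s output on $(a,X_{N(i)})$, and let $e_i=0$ otherwise. This is a system, and
$$\Pr\{e_i=M_i\text{ for all }i\}\ge1/M_0.\tag{7}$$
Repeating a nearly optimal code makes $s$ arbitrarily large, so (7) proves sharpness in (a).

If $w$ is valid for every system, (7) gives $\sum_iw_i\log M_i\le\log M_0$ for every code. Hence $\sum_iw_iR_i\le\beta(R)$. This proves necessity in (b).

**Sufficiency in (b).** We use the convention $0^0=1$. By rounding down and monotone convergence, we may assume that each $e_i$ takes finitely many values. The vector $(e_i^{(n)})_{i\le K}$ then takes only polynomially many values $\lambda$ as $n$ grows.

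For one such value, put $R_i=\log\max(\lambda_i,1)$. Apply (a) to the product system, replacing $e_i^{(n)}$ by the constant 1 wherever $\lambda_i<1$. This gives
$$\Pr\{e^{(n)}=\lambda\}\prod_i\lambda_i^{w_i}\le\exp\Big\{\sum_iw_iR_i-\beta(R)\Big\}\le1 .$$
Summing over $\lambda$ shows that
$$\Big(\mathbb E\prod_ie_i^{w_i}\Big)^n=\mathbb E\prod_i\big(e_i^{(n)}\big)^{w_i}$$
is bounded by a polynomial in $n$. Taking $n$-th roots and letting $n\to\infty$ completes the proof. ∎
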